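\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\zb}{\bar z}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pr}{\operatorname{pr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Hamiltonian stationary tori in $\C P^2$:\\ finite type by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A Lagrangian surface in a K\"ahler four-manifold is called Hamiltonian
stationary when no compactly supported Hamiltonian deformation changes its area
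to first order. In $\C P^2$ this means that its Lagrangian angle $\beta$ is
harmonic \cite{Oh,SW}, and the minimal Lagrangian surfaces are those for which
$\beta$ is constant. F.~H\'elein and P.~Romon \cite{HR1} rewrote the condition
as the flatness of a family of connections $d+A_\lambda$, $\lambda\in S^1$.

In \cite{HR2} they proved that every Hamiltonian stationary Lagrangian torus in
$\C P^2$ is of \emph{finite type}: in a suitable gauge, $A_\lambda$ is obtained
from two commuting ordinary differential equations on a finite dimensional space
of Laurent polynomials. H.~Ma \cite{Ma} also obtained this theorem, from another
form of the equations. It is the starting point of the classification of these
tori by R.~Hunter and I.~McIntosh \cite{HM}.

The proof in \cite{HR2}, which is our point of comparison, follows the scheme
of \cite{PS,BFPP}. A formal solution of the Lax equation is built by a nonlinear
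recursion in the $z$ direction and then shown to solve the $\zb$ equation. Its
multiples are truncated, and the errors are controlled by a second order
elliptic system. The gauge is then corrected by means of based loops and the
Iwasawa splitting of a loop group. Minimal tori are referred to the theory of
harmonic maps, where they are treated through a lift to a flag manifold
\cite{BPW,McI} or through the Tzitz\'eica equation \cite{MM}.

We give a short proof of the whole theorem, minimal case included
(Theorem~\ref{main}). It uses no formal series and no loop group factorization.
The steps are the following:
\begin{itemize}
\item if $\phi$ is a periodic solution of $d\phi=[\phi,A_\lambda]$ for one value
of $\lambda$, then $(\phi,\lambda\phi,\lambda^2\phi,\lambda^3\phi)$ solves a
first order elliptic system \emph{in which $\lambda$ does not appear}. So all
such $\phi$, for all $\lambda$, lie in a single finite dimensional space
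(Lemma~\ref{finite}). This is the key observation;
\item on that space the Lax equation is a matrix with polynomial entries in
$\lambda$. The holonomy of a torus is abelian, so the kernel of this matrix has
dimension at least three at every point of $S^1$. Hence there are three
polynomial solutions with independent constant terms (Proposition~\ref{three});
\item there is so little room for these constant terms that the one we need
must be among their linear combinations (Section~\ref{constant}). The gauge is
then fixed by Gram--Schmidt in $SL(2,\C)$ (Proposition~\ref{criterion}).
\end{itemize}

Several ingredients have a history. Deducing finite type from the finite
dimension of the kernel of an elliptic operator is the idea of U.~Pinkall and
I.~Sterling \cite{PS}. The use of the abelian holonomy is due to N.~Hitchin
\cite{Hi}, and C.~Bohle \cite{Bo} obtained polynomial Killing fields for
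constrained Willmore tori along Hitchin's lines, with holomorphic families of
elliptic operators. Lemma~\ref{finite} replaces such a family by one fixed
operator. It is a first order relative of the elliptic system in
\cite[\S4.2]{HR2}, and of the classical fact that squared eigenfunctions solve
the linearized equation. Section~2 and Definition~\ref{def} recall the setting
of \cite{HR1,HR2}, with the verifications we need.

\medskip\noindent\emph{Notations} --- We write $z=x+iy$,
$\g=\mathfrak{gl}(3,\C)$ and $\Pi=\diag(1,1,0)$. The conjugate transpose of $M$
is $M^\dagger$. Matrices in $SU(2)$, $SL(2,\C)$ and their Lie algebras are
placed in the upper left block of $3\times3$ matrices. All maps are smooth.

\section{Conformal Lagrangian immersions and their flat connections}

\subsection{Legendrian framings}

A conformal Lagrangian immersion $u:\C\to\C P^2$ has a lift $\hat u:\C\to S^5$
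which is horizontal for the Hopf fibration. This lift is unique up to a constant
factor of modulus one. Writing $d\hat u=e^\rho(e_1dx+e_2dy)$ with $e_1,e_2$ of
unit length, we get a map $\hat F=(e_1,e_2,\hat u):\C\to U(3)$, and the
Lagrangian angle is defined by $\det\hat F=e^{i\beta}$. Since $u$ is conformal,
it is Hamiltonian stationary exactly when
\[
a:=\tfrac12\,\partial_z\beta
\]
is holomorphic. We assume this from now on. The minimal case is $a=0$.

The \emph{Legendrian framings} of $u$ are the maps $F=\hat FG$ with
$G:\C\to SU(2)$. The Maurer--Cartan form of such a framing is $A=F^{-1}dF$.

\subsection{Splitting the Maurer--Cartan form}

Consider the automorphism of order four of the Lie algebra $\g$ given by
\[
\tau(M)=-S^{-1}M^tS,\qquad
S=\begin{pmatrix}J&0\\0&1\end{pmatrix},\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
For $k\in\mathbb Z$ let $\g_k$ be its eigenspace for the eigenvalue $i^k$, and
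$\pr_k$ the corresponding projection. Then $[\g_k,\g_l]\subset\g_{k+l}$ and
$\g_k^\dagger=\g_{-k}$, and conjugation by $SU(2)$ preserves each $\g_k$. One
finds
\[
\g_0=\mathfrak{sl}(2,\C),\qquad \g_2=\C I\oplus\C\Pi,\qquad
\g_{-1}\oplus\g_1=\left\{\begin{pmatrix}0&v\\w^t&0\end{pmatrix}:v,w\in\C^2\right\}.
\]
In particular $[\g_0,\g_2]=0$. The map $\ad\Pi$ vanishes on $\g_0\oplus\g_2$,
and its square is the identity on $\g_{-1}\oplus\g_1$.

The form $\hat F^{-1}d\hat F$ is skew-Hermitian, its trace is $i\,d\beta$ and
its last column is $e^\rho(dx,dy,0)^t$. So for $F=\hat FG$ we have
$A(\partial_z)=ia\Pi+X+C$, where $C$ takes values in $\g_0$ and
\[
X=e^\rho\,G^{-1}\begin{pmatrix}0&\epsilon\\-\epsilon^t&0\end{pmatrix}G,
\qquad \epsilon=\frac12\begin{pmatrix}1\\-i\end{pmatrix}.
\]
From $J\epsilon=i\epsilon$ and $\epsilon^t\epsilon=0$ we get, at every point,
\begin{equation}\label{X}
X\in\g_{-1},\qquad X^2\neq0,\qquad X^3=0.
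\end{equation}

\subsection{The family of connections}

For $\lambda\in S^1$ define the $\mathfrak u(3)$-valued form
$A_\lambda=U\,dz+V\,d\zb$ by
\begin{equation}\label{UV}
U=\lambda^{-2}ia\Pi+\lambda^{-1}X+C,\qquad
V=-C^\dagger-\lambda X^\dagger+\lambda^2i\bar a\Pi .
\end{equation}
It equals $A$ at $\lambda=1$, and its coefficient of $\lambda^k$ takes values in
$\g_k$. Replacing $F$ by $FG$, with $G:\C\to SU(2)$, replaces $A_\lambda$ by
$G^{-1}A_\lambda G+G^{-1}dG$.

\begin{lemma}[\cite{HR1}]\label{flat}
The connection $d+A_\lambda$ is flat for every $\lambda\in S^1$. If $a=0$, then
$\partial_{\zb}X=[C^\dagger,X]$.
\end{lemma}

\begin{proof}
The curvature is
$\partial_zV-\partial_{\zb}U+[U,V]=\sum_{k=-2}^2\lambda^kR_k$, with
$R_k\in\g_k$. The terms $R_{-2}=-i(\partial_{\zb}a)\Pi$ and
$R_2=i(\partial_z\bar a)\Pi$ vanish because $a$ is holomorphic. Flatness at
$\lambda=1$ then gives $R_{-1}+R_0+R_1=0$. These three terms lie in different
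eigenspaces, so each is zero. When $a=0$, the equation $R_{-1}=0$ is the last
assertion.
\end{proof}

\section{Immersions of finite type}

\subsection{Definition}

A Laurent polynomial $\xi=\sum_k\lambda^k\xi_k$ with coefficients in $\g$ is
\emph{twisted} if $\xi_k\in\g_k$ for all $k$. It is \emph{real} if it maps $S^1$
into $\mathfrak u(3)$, that is, if $\xi_{-k}=-\xi_k^\dagger$. Let
$\Lambda^d\mathfrak u(3)_\tau$ be the space of real twisted Laurent polynomials
with $\xi_k=0$ for $|k|>d$.

Let $\mathfrak B\subset SL(2,\C)$ be the group of lower triangular matrices with
positive diagonal, and $\mathfrak b$ its Lie algebra. Gram--Schmidt shows that
multiplication $SU(2)\times\mathfrak B\to SL(2,\C)$ is a diffeomorphism, and
$\g_0=\mathfrak{su}(2)\oplus\mathfrak b$. So a twisted Laurent polynomial $\xi$
is in a unique way the sum of a real twisted one, denoted by
$(\xi)_{\Lambda_{\mathfrak{su}}}$, and of a twisted polynomial in $\lambda$ with
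constant term in $\mathfrak b$. This projection acts on $1$-forms through their
values on real tangent vectors.

\begin{definition}[{\cite[\S3.1]{HR2}}]\label{def}
The immersion $u$ is of \emph{finite type} if, for some Legendrian framing and
some $p\in\mathbb N$, there is a map $\xi:\C\to\Lambda^{4p+2}\mathfrak u(3)_\tau$
such that $\xi_{-4p-2}$ is a constant multiple of $\Pi$ and
\begin{gather}
d\xi=[\xi,A_\lambda],\label{lax}\\
(\lambda^{4p}\xi\,dz)_{\Lambda_{\mathfrak{su}}}=A_\lambda.\label{adapt}
\end{gather}
\end{definition}

\subsection{Two correct coefficients are enough}

\begin{proposition}\label{criterion}
Suppose that $a$ is constant and that the Lax equation \eqref{lax} has a twisted
solution of the form
\begin{equation}\label{Y}
Y=\lambda^{-2}ia\Pi+\lambda^{-1}X+Y_0+\lambda Y_1+\dots+\lambda^mY_m .
\end{equation}
Then $u$ is of finite type.
\end{proposition}

\begin{proof}
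Choose $p$ with $4p>m$, and set
$\xi=\lambda^{-4p}Y-(\lambda^{-4p}Y)^\dagger$ for $\lambda\in S^1$. This map
takes values in $\Lambda^{4p+2}\mathfrak u(3)_\tau$, and it solves \eqref{lax}
because $A_\lambda$ is skew-Hermitian. The second summand contains only positive
powers of $\lambda$. Hence $\xi_{-4p-2}=ia\Pi$, and by \eqref{UV} and \eqref{Y}
the twisted form
\[
\Theta=A_\lambda-\lambda^{4p}\xi\,dz
\]
is a polynomial in $\lambda$. Its curvature is
\[
\partial_zV-\partial_{\zb}U+[U,V]
+\lambda^{4p}\bigl(\partial_{\zb}\xi-[\xi,V]\bigr)=0 .
\]
So its constant term $\theta$ is a flat $\mathfrak{sl}(2,\C)$-valued form, and
$\theta=h^{-1}dh$ for some $h:\C\to SL(2,\C)$. Write $h^{-1}=Gb^{-1}$ with
$G:\C\to SU(2)$ and $b:\C\to\mathfrak B$.

Now replace $F$ by $FG$ and $\xi$ by $G^{-1}\xi G$. This preserves \eqref{lax}
and the coefficient $\xi_{-4p-2}$. It replaces $\Theta$ by
$G^{-1}\Theta G+G^{-1}dG$, a twisted polynomial whose constant term
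$(hG)^{-1}d(hG)=b^{-1}db$ takes values in $\mathfrak b$. In the new gauge the
identity $\lambda^{4p}\xi\,dz=A_\lambda-\Theta$ therefore gives \eqref{adapt}.
\end{proof}

\begin{remark}
The way $Y$ is made real, and the flat form $\Theta$ (in another gauge), come
from \cite[\S3.3, \S4.2]{HR2}. The shortcut is that only the value of $\Theta$
at $\lambda=0$ needs to be integrated.
\end{remark}

\section{Doubly periodic immersions are of finite type}

\begin{theorem}[H\'elein--Romon]\label{main}
Let $u:\C\to\C P^2$ be a Hamiltonian stationary conformal Lagrangian immersion,
minimal or not. Assume that $u$ is doubly periodic or, more generally, that the
Maurer--Cartan form of some Legendrian framing of $u$ is doubly periodic. Then
$u$ is of finite type.
\end{theorem}

The first hypothesis implies the second. Indeed, translation by a period of $u$
multiplies $\hat u$, and hence $\hat F$, by a constant, so it preserves
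$\hat F^{-1}d\hat F$.

We fix a framing whose Maurer--Cartan form is invariant under a lattice
$\Gamma\subset\C$. Below, \emph{periodic} means $\Gamma$-invariant. The maps
$a$, $X$ and $C$ are periodic, and $a$ is holomorphic, hence constant. By
Proposition~\ref{criterion}, we only have to find a twisted solution of
\eqref{lax} of the form \eqref{Y}.

\subsection{One finite dimensional space for all values of $\lambda$}

For a fixed $\lambda\in S^1$, let $\mathcal K_\lambda$ be the complex vector
space of periodic maps $\phi:\C\to\g$ such that $d\phi=[\phi,A_\lambda]$.

\begin{lemma}\label{finite}
There is a finite dimensional complex vector space $\mathcal E$ of periodic maps
$\C\to\g$ which contains $\mathcal K_\lambda$ for every $\lambda\in S^1$.
\end{lemma}

\begin{proof}
Write $U=\sum_{j=0}^2\lambda^{-j}U_j$ and $V=\sum_{j=0}^2\lambda^jV_j$. If
$\phi\in\mathcal K_\lambda$, then the maps $s_k=\lambda^k\phi$ satisfy
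\begin{equation}\label{system}
\partial_{\zb}s_k=\sum_{j=0}^2[s_{k+j},V_j]\quad(k=0,1),\qquad
\partial_zs_k=\sum_{j=0}^2[s_{k-j},U_j]\quad(k=2,3).
\end{equation}
This is a closed linear system for $s=(s_0,s_1,s_2,s_3)$, and it does not
involve $\lambda$. Let $\mathcal E$ consist of the components $s_0$ of all its
periodic solutions.

It remains to see that these solutions form a finite dimensional space. For a
periodic map $f$, Parseval's identity gives
$\|df\|=2\|\partial_zf\|=2\|\partial_{\zb}f\|$ in $L^2(\C/\Gamma)$. So there is
a constant $c$ such that every periodic solution of \eqref{system} satisfies
$\|ds\|\le c\|s\|$. On the other hand, a nonzero periodic map whose Fourier
coefficients vanish at all frequencies of length at most $c$ satisfies
$\|ds\|>c\|s\|$. A solution is thus determined by finitely many Fourier
coefficients.
\end{proof}

\begin{lemma}\label{holonomy}
For every $\lambda\in S^1$ we have $\dim\mathcal K_\lambda\ge3$.
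\end{lemma}

\begin{proof}
By Lemma~\ref{flat} there is $F_\lambda:\C\to U(3)$ with
$dF_\lambda=F_\lambda A_\lambda$. Since $A_\lambda$ is periodic,
$F_\lambda(z+\gamma)=H_\gamma F_\lambda(z)$ for a homomorphism
$H:\Gamma\to U(3)$. The $H_\gamma$ are commuting unitary matrices, so they are
diagonal in a common basis. Every matrix $M$ which is diagonal in this basis
gives an element $F_\lambda^{-1}MF_\lambda$ of $\mathcal K_\lambda$.
\end{proof}

\subsection{Three polynomial Killing fields}

By a \emph{polynomial Killing field} we mean here a solution
$\xi=\xi_0+\lambda\xi_1+\dots+\lambda^N\xi_N$ of \eqref{lax} with periodic
coefficients $\xi_k:\C\to\g$. It need not be real or twisted. Let $L$ be the
complex vector space formed by the constant terms $\xi_0$ of all these fields.
A product of solutions of \eqref{lax} is a solution, so $L$ is closed under
multiplication.

\begin{proposition}\label{three}
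We have $\dim L\ge3$.
\end{proposition}

\begin{proof}
For $\phi\in\mathcal E$ set
$D(\lambda)\phi=\lambda^2\bigl(d\phi-[\phi,A_\lambda]\bigr)$. This is a
polynomial in $\lambda$ whose five coefficients are linear maps on $\mathcal E$,
and their images span a finite dimensional space of $1$-forms. After a choice of
bases, $D$ is therefore a matrix over $\C[\lambda]$ with $n=\dim\mathcal E$
columns.

Put $D$ in Smith normal form: $PDQ=\Delta$, where $P$ and $Q$ are invertible
over $\C[\lambda]$, and the only nonzero entries of $\Delta$ are its first $r$
diagonal entries. Take $\lambda\in S^1$ which is not a root of any of these.
Then $\mathcal K_\lambda=\ker D(\lambda)$ has dimension $n-r$, so $n-r\ge3$ by
Lemma~\ref{holonomy}. Hence $D$ annihilates the last three columns of $Q$. These
columns are polynomial Killing fields, and their constant terms are independent
because $Q(0)$ is invertible.
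\end{proof}

We now bring in the twisting. The coefficient of $\lambda^l$ in $A_\lambda$ lies
in $\g_l$. Applying $\pr_{j+k}$ to the coefficient of $\lambda^k$ in
\eqref{lax}, we see that if $\xi$ is a polynomial Killing field, then so is
$\sum_k\lambda^k\pr_{j+k}(\xi_k)$, for each $j$. Let $L_j$ denote the space of
elements of $L$ with values in $\g_j$. It follows that
$L=L_{-1}\oplus L_0\oplus L_1\oplus L_2$, and that
\begin{equation}\label{graded}
\text{each }\eta\in L_j\text{ is the constant term of a polynomial Killing field
with }\xi_k\in\g_{j+k}.
\end{equation}
Finally, the constant term of $\partial_{\zb}\xi=[\xi,V]$ shows that every
$\eta\in L$ satisfies
\begin{equation}\label{dbar}
\partial_{\zb}\eta=[C^\dagger,\eta].
\end{equation}

\subsection{Finding the right constant term}\label{constant}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{The minimal case} --- Suppose $a=0$ and let $\eta\in L$. The coefficient
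of $\lambda^{-1}$ in $\partial_z\xi=[\xi,U]$ gives $[\eta,X]=0$. By \eqref{X},
$X$ has a single Jordan block at every point, so
\[
\eta=f_0I+f_1X+f_2X^2
\]
for uniquely determined smooth periodic functions $f_j$. The derivation
$\partial_{\zb}-\ad C^\dagger$ annihilates $\eta$ by \eqref{dbar}, and $X$ by
Lemma~\ref{flat}. Hence the $f_j$ are holomorphic, and so constant. Thus
$L\subset\C I+\C X+\C X^2$, and Proposition~\ref{three} forces equality. In
particular $X\in L_{-1}$. If $\xi$ is the field given by \eqref{graded} for
$\eta=X$, then $Y=\lambda^{-1}\xi$ is a twisted solution of the form \eqref{Y}.

\medskip
\emph{The non minimal case} --- Suppose $a\ne0$. The coefficient of
$\lambda^{-2}$ in $\partial_z\xi=[\xi,U]$ shows that the elements of $L$ commute
with $\Pi$. So $L=L_0\oplus L_2$. Let $\eta$ belong to $L_0$ or $L_2$, and take
$\xi$ as in \eqref{graded}. Then $\xi_1\in\g_{-1}\oplus\g_1$ and
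$[\xi_2,\Pi]=0$. The coefficient of $\lambda^{-1}$ in the same equation reads
$ia[\Pi,\xi_1]=[\eta,X]$. Applying $\ad\Pi$ to it, and writing down the constant
term as well, we get
\begin{equation}\label{dz}
\xi_1=\frac1{ia}\bigl[\Pi,[\eta,X]\bigr],\qquad
\partial_z\eta=[\xi_1,X]+[\eta,C].
\end{equation}
By \eqref{dbar} and \eqref{dz}, $\eta$ solves a homogeneous linear differential
equation along every line. So $\eta(0)=0$ implies $\eta\equiv0$.

We claim that $\Pi\in L_2$. Since $[\g_0,\g_2]=0$, equation \eqref{dbar} shows
that the elements of $L_2$ are holomorphic, hence constant. So
$L_2\subset\C I\oplus\C\Pi$, and the claim holds if $\dim L_2=2$. Otherwise
$\dim L_0\ge2$ by Proposition~\ref{three}, and the values $\eta(0)$,
$\eta\in L_0$, fill at least a plane in $\mathfrak{sl}(2,\C)$. The $2\times2$
determinant is a nondegenerate quadratic form on this three dimensional space,
so it cannot vanish on a plane. Choose $\eta\in L_0$ with $\det\eta(0)\ne0$. By
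the Cayley--Hamilton theorem,
\[
\eta^2=-(\det\eta)\,\Pi .
\]
This is an element of $L$ with values in $\g_2$, so it is constant, and it is a
nonzero multiple of $\Pi$. The claim follows.

Let $\xi$ be the field given by \eqref{graded} for $\eta=ia\Pi$. By \eqref{dz},
$\xi_1=[\Pi,[\Pi,X]]=X$. Hence $Y=\lambda^{-2}\xi$ is a twisted solution of the
form \eqref{Y}.

\medskip
In both cases Proposition~\ref{criterion} shows that $u$ is of finite type.
\end{proof}

\begin{remark}
Lemmas~\ref{finite} and \ref{holonomy} and Proposition~\ref{three} are not
specific to $\C P^2$. Let $U\,dz+V\,d\zb$ be a doubly periodic family of flat
$\mathfrak u(q)$-valued forms, with $U$ polynomial in $\lambda^{-1}$ and $V$
polynomial in $\lambda$, of degree at most $m\geq1$. The same proofs, with the
$2m$ unknowns $s_0,\dots,s_{2m-1}$ in \eqref{system}, give $q$ polynomial
Killing fields with independent constant terms.
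\end{remark}

\end{document}
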